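\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,mathtools,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\ymax{\lambda_{\max}}
\def\ymin{\lambda_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Hoffman bound and 3-chromatic distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Blokhuis, Brouwer and Haemers (2007) used the Hoffman bound to begin the classification of the 3-chromatic distance-regular graphs. We complete this classification up to finitely many exceptions: the infinite families are the odd cycles, the regular complete tripartite graphs, the Odd graphs and the ternary Hamming graphs. Previously, finiteness results were known for each diameter separately. The main step is spectral. We prove the conjecture of Koolen and Qiao on non-bipartite distance-regular graphs with Hoffman bound at most 3, for all graphs whose girth is not 4 or 5.
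\end{abstract}

\section{Introduction}

Let $G$ be a graph with at least one edge, and let $\ymax(G)$ and $\ymin(G)$ be its extreme adjacency eigenvalues. The chromatic number $\chi(G)$ is at least the \emph{Hoffman bound}
\[
h(G)\coloneqq 1-\frac{\ymax(G)}{\ymin(G)},
\]
and $G$ is \emph{Hoffman colorable} if the two are equal. This bound leads to two kinds of classification problems. In the first, one bounds the smallest eigenvalue and lets the number of colors grow. De Bruyn and Van Veluw \cite{source} classified the connected Hoffman colorable graphs with $\ymin\ge-2$. In the second, one fixes the number of colors and lets the smallest eigenvalue grow, within a class of highly regular graphs. The model here is Haemers' theorem \cite{Haemers} that only finitely many primitive strongly regular graphs have a given chromatic number. By \cite{srg}, it is enough to bound $h(G)$.

For distance-regular graphs the second problem is already difficult for three colors, since there are infinite families with unbounded diameter. Blokhuis, Brouwer and Haemers \cite{BBH} decided which of the known distance-regular graphs are 3-chromatic, and started a general classification; see also \cite[Section 16.3]{DKT}. A 3-chromatic graph of valency $k$ has $h(G)\le3$, that is, $\ymin\le-k/2$. Koolen and Qiao \cite{KQ} proved that for each diameter $D\ge3$ only finitely many non-bipartite distance-regular graphs satisfy this inequality. They determined the 3-chromatic ones of diameter 3, and those of diameter 4 that contain a triangle.

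They also conjectured (see \cite{QK}) that a non-bipartite distance-regular graph with $\ymin\le-k/2$ and sufficiently large diameter is an odd cycle, a folded cube, an Odd graph, a Hamming graph $H(D,3)$, or one of the dual polar graphs $B_D(2)$ and ${}^2A_{2D-1}(2)$. They confirmed this when $a_1=1$ and $c_2\ge3$ \cite{light,QK}. Smallest eigenvalues closer to $-k$ are studied in \cite{QJK}.

In this article we treat all diameters at once. We prove the conjecture for every girth other than 4 and 5, and we handle these two girths for 3-chromatic graphs by direct coloring arguments. This classifies the 3-chromatic distance-regular graphs up to finitely many exceptions. The hardest case is girth 6. There we add ``imaginary vertices'' to the graph, in such a way that the neighborhood of each edge has largest eigenvalue at most 2. The Smith graphs, which describe pairs of color classes in \cite{source}, then control the local structure.

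Section \ref{sec:results} contains the statements, and Section \ref{sec:prelim} the background. Section \ref{sec:growing} studies graphs of growing valency. Sections \ref{sec:triangles} and \ref{sec:six} prove the spectral classification, for graphs with triangles and for graphs of girth at least 6. Section \ref{sec:colors} applies it to 3-colorings.

\section{New classifications of distance-regular graphs}\label{sec:results}

The \emph{Odd graph} $O_k$ has the $(k-1)$-subsets of a $(2k-1)$-set as vertices, adjacent when they are disjoint. The \emph{Hamming graph} $H(D,3)$ has vertex set $\Z_3^D$, two words being adjacent when they differ in one position. Both are 3-chromatic.

\begin{thm}\label{thm:main}
Apart from finitely many exceptions, the distance-regular graphs with chromatic number 3 are precisely the following:
\begin{itemize}[noitemsep]
\item the odd cycles,
\item the complete tripartite graphs $K_{m,m,m}$,
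\item the Odd graphs $O_k$,
\item the Hamming graphs $H(D,3)$.
\end{itemize}
\end{thm}

In particular, there are no exceptions once the diameter or the valency exceeds an absolute constant. The odd cycles and Odd graphs other than $K_3$ have $h(G)<3$. So all but finitely many Hoffman colorable distance-regular graphs with three colors are of the form $K_{m,m,m}$ or $H(D,3)$.

Exceptions do occur, for instance the Perkel graph and the near hexagon of the extended ternary Golay code \cite{BBH,KQ}. Our arguments are asymptotic, and they do not produce the list of exceptions.

We deduce Theorem \ref{thm:main} from the following result, which needs no coloring.

\begin{thm}\label{thm:spectral}
Apart from finitely many exceptions, a non-bipartite distance-regular graph with $h(G)\le3$ whose girth is not 4 or 5 belongs to one of the four families of Theorem \ref{thm:main}, or is a dual polar graph $B_D(2)$ or ${}^2A_{2D-1}(2)$.
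\end{thm}

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Distance-regular graphs}

Our general references are \cite{BCN,DKT}. Throughout, $G$ is a distance-regular graph with $n$ vertices, valency $k$, diameter $D$ and distance function $d$. We write $G_i(x)$ for the set of vertices at distance $i$ from $x$, and $k_i$ for its size. A vertex of $G_i(x)$ has $c_i$, $a_i$ and $b_i$ neighbors in $G_{i-1}(x)$, $G_i(x)$ and $G_{i+1}(x)$, respectively. The \emph{head} of $G$ is the largest $r$ such that $(c_i,a_i)=(1,a_1)$ for $1\le i\le r$. If $c_2=1$, we call the common neighbor of two vertices at distance 2 their \emph{midpoint}.

\begin{thm}[\cite{BDKM}]\label{thm:BI}
For each $k\ge3$ there are finitely many distance-regular graphs of valency $k$.
\end{thm}

\begin{thm}[\cite{KQ,light,QK}]\label{thm:KQ}
Suppose that $h(G)\le3$. If $a_1\ge2$, then $G\cong K_{m,m,m}$ for some $m$. If $a_1=1$, $c_2\ge3$ and $D\ge4$, then $G$ is $B_D(2)$ or ${}^2A_{2D-1}(2)$.
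\end{thm}

\subsubsection*{Standard sequences}

For a sequence $f=(f_0,\dots,f_D)$, put
\[
(Lf)_i=(c_if_{i-1}+a_if_i+b_if_{i+1})/k.
\]
Then $(L^jf)_0$ is the expected value of $f_i$, where $i$ is the distance between the ends of a random walk of length $j$. The \emph{standard sequence} $u=u(\theta)$ of an eigenvalue $\theta$ is given by $u_0=1$ and $Lu=(\theta/k)u$, so that $u_1=\theta/k$. There are unit vectors $\hat x$, for $x\in V(G)$, with
\[
\ip{\hat x}{\hat y}=u_{d(x,y)}\qquad\text{and}\qquad\sum_{y\sim x}\hat y=\theta\hat x.
\]

We call $f$ \emph{positive} if the matrix $(f_{d(x,y)})$ is positive semidefinite. Equivalently, $f=\sum_\theta w_\theta u(\theta)$ with all $w_\theta\ge0$. For every polynomial $p$ we then have
\begin{equation}\label{eq:positive}
p(L)f=\sum_\theta w_\theta\,p(\theta/k)\,u(\theta).
\end{equation}
By the Schur product theorem, entrywise powers of a standard sequence are positive.

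\subsubsection*{Smith graphs}

The \emph{Smith graphs} are the connected graphs with largest eigenvalue 2. Among them are $C_4$, $K_{1,4}$, and the tree $\mathcal F_7$ obtained by subdividing each edge of $K_{1,3}$ once. The Perron eigenvector of $\mathcal F_7$ has the value 3 at the center and 1 at the leaves. If a graph with $\ymax\le2$ has a Smith graph as a subgraph, then this subgraph is an entire component. In particular, all its degrees are at most 4. A graph with $\ymax>2$ has an induced subgraph with $\ymax>2$ on at most ten vertices \cite{CDG}.

\subsubsection*{Near polygons}

A distance-regular graph of diameter $m$ with $a_i=c_i$ for $1\le i\le m$ is a \emph{regular near $2m$-gon} with three points per line; we consider no other near polygons. An induced subgraph is \emph{strongly closed} if, together with any two vertices $x$ and $y$, it contains every $z$ with $d(x,z)+d(z,y)\le d(x,y)+1$.

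\begin{thm}[{Hiraki \cite{Hiraki}, see \cite[Proposition 11.3]{DKT}}]\label{thm:Hiraki}
Let $G$ have $a_1=1$ and head $r$. Suppose that $m\ge2$, that $D>m+r$, that $a_i=c_i$ for $1\le i\le m+r$, and that $c_{m-1}<c_m$. Then any two vertices at distance $m$ lie in a strongly closed subgraph that is a regular near $2m$-gon, with the same numbers $c_1,\dots,c_m$ as $G$.
\end{thm}

\begin{thm}[{\cite[Sections 3.5 and 3.6]{near}, \cite{octagon}}]\label{thm:near}
A regular near hexagon with three points per line and $c_2=1<c_3$ has $c_3\in\{2,3,9\}$, and one with $(c_2,c_3)=(2,3)$ is $H(3,3)$. A regular near octagon with three points per line, $c_2\le2$ and $c_3>1$ has $(c_2,c_3,c_4)=(1,4,5)$ or $(2,3,4)$.
\end{thm}

\subsubsection*{Johnson and Grassmann geometries}

\begin{thm}[{\cite[Theorem 9.1.3]{BCN}}]\label{thm:Johnson}
Let $s,t\ge2$ be distinct. Suppose that in a connected graph every neighborhood induces the grid $K_s\square K_t$, and that any two vertices at distance 2 have four common neighbors. Then it is the Johnson graph $J(s+t,s)$.
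\end{thm}

\begin{thm}[{Ray-Chaudhuri and Sprague \cite{RCS}, see \cite[Theorem 9.3.9]{BCN}}]\label{thm:RCS}
Let $q\ge2$ and $k\ge q^2+q+1$. Consider a finite connected $k$-regular bipartite graph in which the numbers $c_2,c_3,c_4$ are well defined, with $c_2=1$ and $c_3=c_4=q+1$. Then $q$ is a prime power, and for some $e$ this graph is the incidence graph of the $e$-spaces and $(e+1)$-spaces of $\mathbb F_q^{2e+1}$.
\end{thm}

\section{Distance-regular graphs of growing valency}\label{sec:growing}

Consider a sequence of non-bipartite distance-regular graphs, each with a chosen eigenvalue $\theta$. We call it \emph{admissible} if $k\to\infty$, if
\[
u_1=\theta/k\longrightarrow\beta\in(-1,-\tfrac12],
\]
and if either $a_1=0$ throughout, or $a_1=1$ and $\theta=-k/2$ throughout. We write $G$ for a general member. Statements about $G$ are meant for all but finitely many members. Asymptotic notation refers to $k\to\infty$, and is uniform over the choices of vertices.

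\begin{lem}\label{lem:admissible}
Every infinite set of non-bipartite distance-regular graphs with $h(G)\le3$, none of them a cycle or a complete tripartite graph, contains an admissible sequence.
\end{lem}
\begin{proof}
By Theorems \ref{thm:BI} and \ref{thm:KQ}, we may assume that $k\to\infty$ and that $a_1\in\{0,1\}$ is constant. Let $u$ be the standard sequence of $\ymin$, so that $-1<u_1\le-1/2$. If $xyz$ is a triangle, then $0\le\|\hat x+\hat y+\hat z\|^2=3+6u_1$. So $\ymin=-k/2$ when $a_1=1$.

Let $a_1=0$. It suffices to find an eigenvalue in $[-0.95k,-k/2]$, so suppose that $u_1<-0.95$. Choose an odd $j$ with $u_1^j\in[-0.8,-0.7]$, and write $u^j=\sum w_\theta u(\theta)$, where $w_\theta\ge0$ and $\sum w_\theta=1$. Since $u_2=(ku_1^2-1)/(k-1)$ lies in $[0,u_1^2]$, equation \eqref{eq:positive} gives
\[
\sum_\theta w_\theta\Big(\frac\theta k-u_1^j\Big)^2=\frac1k+\frac{k-1}k\,u_2^j-u_1^{2j}\le\frac1k .
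\]
Hence some $\theta/k$ is within $k^{-1/2}$ of $u_1^j$.
\end{proof}

From here until the end of Section \ref{sec:six} we work with an admissible sequence. The sequence $u$ and the vectors $\hat x$ belong to the chosen eigenvalue. As in \cite{KQ,QJK}, we begin by comparing $u_i$ with $u_1^i$.

\begin{lem}\label{lem:bounded}
For each fixed $i$ we have $D>i$, $a_i+c_i=O(1)$ and $u_i=u_1^i+O(1/k)$.
\end{lem}
\begin{proof}
Let $i\ge1$, and suppose that $a_j+c_j=O(1)$ for $j\le i$. Then $b_i>0$, and the recurrence for $u$ gives $u_j=u_1^j+O(1/k)$ for $j\le i+1$. The vectors $\hat z-u_1\hat x$ with $z\sim x$ have inner products $u_{d(z,z')}-u_1^2$. As $a_1\le1$ and $u_2-u_1^2=O(1/k)$, their Gram matrix has bounded norm. So for $y\in G_{i+1}(x)$ we have
\[
c_{i+1}(u_i-u_1u_{i+1})^2+a_{i+1}(u_{i+1}-u_1u_{i+1})^2\le\sum_{z\sim x}\ip{\hat z-u_1\hat x}{\hat y}^2=O(1).
\]
The two brackets tend to $\beta^i(1-\beta^2)$ and $\beta^{i+1}(1-\beta)$, which are nonzero. Hence $a_{i+1}+c_{i+1}=O(1)$, and the lemma follows by induction.
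\end{proof}

After passing to a diagonal subsequence, we assume from now on that each $a_i$ and each $c_i$ is eventually constant. For fixed $i$, $j$ and $l=d(x,y)$ we have
\begin{equation}\label{eq:count}
k_i=\Theta(k^i)\qquad\text{and}\qquad|G_i(x)\cap G_j(y)|=O\big(k^{\lfloor(i+j-l)/2\rfloor}\big).
\end{equation}
Indeed, a walk of length $j$ from $y$ to $G_i(x)$ moves away from $x$ at most $(i+j-l)/2$ times, and every other step can be made in $O(1)$ ways.

\begin{prop}\label{prop:head}
The head of $G$ is at most 2.
\end{prop}
\begin{proof}
Suppose that the head $r$ is at least 3. It may grow with $k$. Below, $C$ denotes a constant that does not depend on $r$ or $k$, and that may change from line to line. Put $a=a_1$ and $b=b_1$.

The polynomial $bt^2+(a-\theta)t+1$ has roots $\rho=u_1+O(1/k)$ and $\rho'=O(1/k)$. For $0\le i\le r+1$ the recurrence gives $u_i=(1-B)\rho^i+B\rho'^i$, where $B=(\rho-u_1)/(\rho-\rho')=O(1/k)$. Hence
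\[
\big|u_i^2-(1-B)^2\rho^{2i}\big|\le(C/k)^{i+1}\qquad(0\le i\le r+1).
\]
Also $|u_{r+1}|\ge C^{-r}$ and $u_r/u_{r+1}=\rho^{-1}+O(1/k)$.

Put $\xi=(\rho^{-2}+a+b\rho^2)/k=u_1^2+O(1/k)$ and $g=(L-\xi)u^2$. The operator $L-\xi$ annihilates the sequence $(\rho^{2i})$ in positions $1,\dots,r$. Therefore $|g_i|\le(C/k)^{i+1}$ for $0\le i\le r$.

To estimate $g_{r+1}$, give the numbers $u_r/u_{r+1}$, $1$, $u_{r+2}/u_{r+1}$ the weights $c_{r+1}/k$, $a_{r+1}/k$, $b_{r+1}/k$ (omitting the last if $D=r+1$). Give the numbers $\rho^{-1},1,\rho$ the weights $1/k$, $a/k$, $b/k$. Both distributions have mean $u_1$, and $g_{r+1}/u_{r+1}^2$ is the difference of their variances. Thus
\[
\frac{kg_{r+1}}{u_{r+1}^2}\ge(c_{r+1}-1)\Big(\frac{u_r}{u_{r+1}}-u_1\Big)^2+(a_{r+1}-a)(1-u_1)^2-O(1/k).
\]
We have $a_{r+1}\ge a$. Indeed, if $a=1$, then the triangle on an edge from $G_r(x)$ to $G_{r+1}(x)$ has its third vertex in $G_{r+1}(x)$, by the definition of $r$. Since $(c_{r+1},a_{r+1})\ne(1,a)$, we obtain $g_{r+1}\ge C^{-r}/k$.

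The sequence $F=(L-\xi)^2u^2$ is positive by \eqref{eq:positive}. The estimates for $g$ give
\[
|F_i|\le(C/k)^{i+1}\quad(i<r),\qquad F_r\ge C^{-r}/k.
\]
Consider a random walk of length $j\le r$. Each step fails to increase the distance from the start with probability at most $2/k$. So the walk ends at distance $i$ with probability at most $2^j(2/k)^{(j-i)/2}$, and at distance $j$ with probability at least $2^{-j}$. In particular, the terms with $i<r$ contribute at most $C^rk^{-1-j/2}$ in absolute value to $(L^jF)_0$.

Let $j$ be the largest even integer below $r$, so that $j\ge r/2$. As $t^r\le t^j$ on $[-1,1]$, equation \eqref{eq:positive} gives
\[
C^{-r}k^{-1}-C^rk^{-1-r/2}\le(L^rF)_0\le(L^jF)_0\le C^rk^{-1-r/4}.
\]
This bounds $k$, a contradiction.
\end{proof}

\section{Graphs with triangles}\label{sec:triangles}

\begin{thm}\label{thm:triangles}
If $a_1=1$, then $G$ is $H(D,3)$, $B_D(2)$ or ${}^2A_{2D-1}(2)$.
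\end{thm}

Assume that $a_1=1$. Then $u_1=-1/2$, so the three vectors of a triangle sum to zero. Hence $u_{i+1}$ equals $-u_i/2$ or $-2u_i$, according as the triangles at distance $i$ from a vertex $x$ have one or two vertices nearest to $x$. In particular, every $u_i$ is an integral power of $-2$. By Lemma \ref{lem:bounded} the first alternative holds for each fixed $i$, and so $a_i=c_i$ for each fixed $i$. In view of Theorem \ref{thm:KQ}, the next two lemmas prove Theorem \ref{thm:triangles}.

\begin{lem}
We have $c_2\ne1$.
\end{lem}
\begin{proof}
Suppose that $c_2=1$. Then $c_3>1$ by Proposition \ref{prop:head}, so $c_3\in\{2,3,9\}$ by Theorems \ref{thm:Hiraki} and \ref{thm:near}. If $c_4>c_3$, then the same theorems give $c_3=4$. Hence $c_4=c_3$.

Let $d(x,y)=4$, and let $v,v'$ be two neighbors of $y$ in $G_3(x)$. Choose strongly closed near hexagons $\Delta$ through $x,v$ and $\Delta'$ through $x,v'$. Let $z,z'$ be two neighbors of $x$ in $G_3(y)$. Since $c_3=c_4$, they have distance 2 to both $v$ and $v'$. The third vertex $x^*$ of the triangle on $xz$ has distance 4 to $y$ and distance 3 to $v$ and $v'$. Let $z''\ne z$ be a neighbor of $x^*$ in $G_3(y)$. It also has distance 2 to $v$ and $v'$. Thus $z,z',x^*,z''$ lie in $\Delta\cap\Delta'$. Moreover $d(z',z'')=3$, because $c_2=a_2=1$ and consecutive edges of the path $z',x,x^*,z''$ lie in different triangles.

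If two vertices $p,p'$ of $\Delta\cap\Delta'$ are at distance 3, then all their neighbors in $\Delta$ lie in $\Delta'$, as $\Delta'$ is strongly closed. Each such neighbor of $p$ has distance 3 to $p'$ or to such a neighbor of $p'$. By connectivity, $\Delta\subseteq\Delta'$. Then $\Delta'$ contains $v$ and $v'$, and hence $y$. This is impossible, since $d(x,y)=4$.
\end{proof}

\begin{lem}
If $c_2=2$, then $G\cong H(k/2,3)$.
\end{lem}
\begin{proof}
Since $G$ has an induced quadrangle, $c_i-b_i$ is strictly increasing \cite[Theorem 5.2.1]{BCN}. As $b_i=k-2c_i$ for $i\le4$, we get $c_2<c_3<c_4$. By Theorems \ref{thm:Hiraki} and \ref{thm:near}, we have $c_3=3$, and any two vertices at distance $i\in\{2,3\}$ lie in a strongly closed $H(i,3)$. It follows that any three triangles through a vertex $x$ lie in a strongly closed $H(3,3)$: use a vertex opposite to $x$ in the grid on two of them, and a neighbor of $x$ on the third.

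Put $m=k/2$. There is a covering $\pi:H(m,3)\to G$, by a construction that is standard (see \cite{Nomura}). For an edge $xy$ in a triangle $xyw$, define a bijection $G_1(x)\to G_1(y)$ that sends $y$ to $w$, sends $w$ to $x$, and sends any other $z$ to the second common neighbor of $y$ and $z$. Inside $H(3,3)$ this is a translation. A \emph{frame} at $x$ is a labeling of $G_1(x)$ by $\pm e_1,\dots,\pm e_m$ in which opposite labels are adjacent. Let $T_i$ transport a frame to the neighbor labeled $e_i$. Then $T_i^3=1$ and $T_iT_j=T_jT_i$, as can be checked for each label inside an $H(3,3)$. So $\Z_3^m$ acts on frames, and the base vertices along one orbit give the covering $\pi$.

Since $k_i=2^i\binom mi$ for $i\le3$, the map $\pi$ is injective on balls of radius 3. Suppose that it is not injective, and let $\delta\ge7$ be the least distance between two words with the same image. We may take these to be $0$ and a word $c$ with $\delta$ entries equal to 1. Put $x=\pi(0)$ and $j=\lfloor\delta/2\rfloor$. A word at distance $i\le j$ from $0$ or from $c$ is mapped into $G_i(x)$. In particular, $u_i=(-1/2)^i$ for $i\le j$.

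For a word $w$ of weight $|w|$, put $f(w)=(-2)^{|w|}u_{d(x,\pi(w))}$. This is a power of $-2$, and
\begin{equation}\label{eq:line}
f(w+e_i)+f(w-e_i)=2f(w)\qquad\text{whenever }w_i=0.
\end{equation}
Consider words whose support lies in that of $c$, and let $t$ be the number of entries equal to $-1$. In weight $j$ we have $f=1$. In weights $j+1$ and $j+2$ we have $f(w)=(-2)^{2|w|-\delta}$ if $t=0$. Now \eqref{eq:line} determines the values for $t=0,1,2,\dots$ in turn:
\[
\begin{array}{l|l|l}
&\text{weight }j+1&\text{weight }j+2\\\hline
\delta=2j&4,\,-2,\,4,\,-2,\dots&16,\,-8,\,4,\,4,\,-8,\,16,\,-20\\
\delta=2j+1&-2,\,4,\,-2,\,4,\dots&-8,\,4,\,4,\,-8,\,16,\,-20
\end{array}
\]
As $\delta\ge7$, we have $j+2\ge6$ in the first row and $j+2\ge5$ in the second. So the value $-20$ occurs, a contradiction.
\end{proof}

\section{Graphs of girth at least six}\label{sec:six}

\begin{thm}\label{thm:six}
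If $G$ has girth at least 6, then $G\cong O_k$.
\end{thm}

In this section we assume that $a_1=a_2=0$ and $c_2=1$. We first exclude short odd cycles. We then prove that $c_3=c_4$, after which Theorems \ref{thm:Johnson} and \ref{thm:RCS} apply.

\subsection{Odd cycles}

\begin{lem}\label{lem:odd}
We have $a_j=0$ for each fixed $j$.
\end{lem}
\begin{proof}
Suppose that $a_j>0$, so that $j\ge3$. For an edge $e=xz$, put $v_e=\hat x+\hat z$ and $W_e=G_j(x)\cap G_j(z)$. Then $|W_e|=k_ja_j/k=\Theta(k^{j-1})$.

Let $W\subseteq W_e$ have size $\Omega(k^{j-1})$, and let $m_W$ be the mean of its vectors. By \eqref{eq:count}, all but a proportion $o(1)$ of the pairs in $W$ are at distance at least $2j-2$. Thus, up to terms $o(1)$,
\[
\|m_W\|^2\le\beta^{2j-2},\qquad\|v_e\|^2=2+2\beta,\qquad\ip{m_W}{v_e}=2\beta^j.
\]
The Cauchy--Schwarz inequality gives $2\beta^2\le1+\beta$. So $\beta=-1/2$, and equality holds asymptotically. This means that $m_W=2\beta^jv_e+o(1)$, and that all but a proportion $o(1)$ of the pairs in $W$ are at distance exactly $2j-2$.

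We claim that $|W_e\cap W_{e'}|=o(k^{j-1})$ for $e\ne e'$. Otherwise $v_e=v_{e'}+o(1)$ along a subsequence. Taking the inner product with $\hat y$ for $y\in e'\setminus e$, we get $\beta^{d(x,y)}+\beta^{d(z,y)}=1/2$. This forces $d(x,y)=d(z,y)=2$, contrary to $a_2=0$.

Call $(e,w,w')$ \emph{good} if $d(w,w')=2j-2$ and at least half of $W_e$ lies in $Z=G_{2j-2}(w)\cap G_{2j-2}(w')$. For each edge $e$, almost every pair in $W_e$ gives a good triple. So there are $\Omega(nk^{2j-1})$ good triples, and some pair $(w,w')$ occurs in $\Omega(k)$ of them. But $|Z|=O(k^{j-1})$ by \eqref{eq:count}. So $Z$ has unboundedly many subsets of size $\Omega(|Z|)$ whose pairwise intersections have size $o(|Z|)$, which is impossible.
\end{proof}

By Proposition \ref{prop:head} we can now write
\[
c_3=q+1,\qquad c_4=q+1+\gamma,
\]
with constants $q\ge1$ and $\gamma\ge0$.

\subsection{Imaginary vertices}

The construction below is modeled on the quasi-cliques that are used for graphs with bounded smallest eigenvalue, see \cite{KKY}. Here it is applied to the distance-2 relation. Every configuration that we consider has bounded diameter. Within it we may therefore use $u_i=\beta^i+o(1)$, and by Lemma \ref{lem:odd} we may treat $G$ as bipartite.

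A \emph{cluster} is a set $K$ of at least $\log k$ vertices that are pairwise at distance 2. Put
\[
\hat K=\frac1{u_1|K|}\sum_{w\in K}\hat w,
\]
so that $\|\hat K\|=1+o(1)$. The vectors $\hat w-u_1\hat K$ have Gram matrix $(1-u_2)(I-J/|K|)$. Hence every vector $\zeta$ satisfies
\begin{equation}\label{eq:Bessel}
\sum_{w\in K}\ip{\hat w-u_1\hat K}{\zeta}^2\le\|\zeta\|^2 .
\end{equation}
Let $K$ and $K'$ be clusters at bounded distance. Applying \eqref{eq:Bessel} to both, we see that almost all pairs $(w,w')\in K\times K'$ have $\ip{\hat w}{\hat w'}=\beta^2\ip{\hat K}{\hat K'}+o(1)$. The powers of $\beta$ are distinct, so almost all of these pairs are at the same distance. We denote that distance by $d(K,K')+2$. Then
\begin{equation}\label{eq:nodes}
\ip{\hat K}{\hat K'}=\beta^{d(K,K')}+o(1).
\end{equation}
It follows that $d(K,K')\ge0$, with equality precisely when $\hat K=\hat K'+o(1)$.

Thus $d(K,K')=0$ defines an equivalence relation. We call its classes \emph{nodes}. For a node $o$ we put $\hat o=\hat K$ for some $K\in o$. By \eqref{eq:nodes}, the function $d$ is well defined on nodes. We identify a vertex $x$ with the node of the cluster $G_1(x)$, whose vector is $\hat x$. The two meanings of $d$ then agree. The remaining nodes are \emph{imaginary}, and the word \emph{vertex} will always refer to a vertex of $G$.

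Nodes $o$ and $p$ are \emph{adjacent}, written $o\sim p$, if $d(o,p)=1$. We write $N(o)$ for the set of vertices adjacent to $o$. By \eqref{eq:Bessel} with $\zeta=\hat p$,
\begin{equation}\label{eq:generic}
d(w,p)=d(o,p)+1\quad\text{for almost all vertices $w$ of any cluster in $o$.}
\end{equation}
In particular, almost all vertices of such a cluster lie in $N(o)$. Choosing typical vertices from the clusters gives three further facts:
\begin{itemize}[noitemsep]
\item the three values of $d$ on any three nodes have an even sum;
\item distinct vertices of $N(o)$ are at distance 2 or 4;
\item if $o\sim x$ and $p\sim z$ for vertices $x$ and $z$, then $d(o,p)\le d(x,z)+2$.
\end{itemize}
In particular, distinct nodes adjacent to the same vertex are at distance 2.

\begin{lem}\label{lem:exceptions}
There is a number $\ell=(\log k)^{O(1)}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
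\item For nodes $o$ and $p$ at bounded distance, all but at most $\ell$ vertices $w\in N(o)$ satisfy $d(w,p)=d(o,p)+1$.
\item Let $x$ be a vertex and $o$ a node with $d(x,o)=i\in\{2,3\}$. All but at most $\ell$ of the vertices $w\in G_2(x)$ with $d(w,o)=i$ are adjacent to a node $p\sim x$ with $d(p,o)=i-1$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases, let $Y$ be the set of exceptions. Its elements are pairwise at distance 2 or 4. By the Erd\H{o}s--Szekeres bound for Ramsey numbers, it suffices to show that $Y$ contains no cluster, and that any subset $Y'$ with all distances 4 has bounded size.

(a) A cluster inside $N(o)$ belongs to $o$, so by \eqref{eq:generic} it does not lie in $Y$. The vectors $\hat w-\beta\hat o$ with $w\in Y'$ have bounded norm and pairwise inner products $\beta^4-\beta^2+o(1)$. As $\beta^4-\beta^2<0$, this bounds $|Y'|$.

(b) The node $p$ of a cluster inside $Y$ would satisfy $p\sim x$ and $d(p,o)=i-1$, and would be adjacent to members of $Y$. So there is no such cluster. The vectors $\hat w-\beta^2\hat x$ with $w\in Y'$ have pairwise inner products $o(1)$, and each has inner product $\beta^i-\beta^{i+2}+o(1)$ with $\hat o$. The Cauchy--Schwarz inequality for their sum bounds $|Y'|$.
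\end{proof}

The \emph{link} of an edge $xz$ of $G$ is the bipartite graph induced on the nodes other than $x$ and $z$ that are adjacent to $x$ or to $z$.

\begin{lem}\label{lem:link}
Every link has largest eigenvalue at most 2. Consequently, if $xz$ is an edge and $o\ne z$ is a node adjacent to $x$, then at most five nodes are adjacent to both $o$ and $z$, including $x$.
\end{lem}
\begin{proof}
Assign to $o\sim x$ the vector $\hat o-\beta\hat x$, and to $p\sim z$ the vector $\hat p-\beta\hat z$. Up to $o(1)$, vectors on the same side are orthogonal, with squared norm $1-\beta^2$. Vectors on different sides have inner product $\beta^{d(o,p)}-\beta^3$, where $d(o,p)\in\{1,3\}$. So an induced subgraph on at most ten nodes, with adjacency matrix $A$, has Gram matrix $(1-\beta^2)(I+\beta A)+o(1)$. There are finitely many such matrices $A$, so $\ymax(A)\le1/|\beta|\le2$. The facts on Smith graphs in Section \ref{sec:prelim} finish the proof.
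\end{proof}

\subsection{The fourth intersection number}

\begin{prop}\label{prop:c4}
We have $\gamma=0$.
\end{prop}

The proof uses three lemmas. Call an imaginary node $o$ \emph{heavy} if $|N(o)|\ge\sqrt k$. Put $\sigma(o)=|N(o)|/k$ for heavy nodes, and $\sigma(o)=0$ for all other nodes. For vertices $x,w$ at distance 2, let $I(x,w)$ be the set of heavy nodes adjacent to both. By Lemma \ref{lem:link}, we have $|I(x,w)|\le4$.

The set $G_2(x)\cap G_2(w)$ has $k-2+q(k-1)$ elements. By Lemma \ref{lem:exceptions} it is, up to $O(\ell)$ vertices, the disjoint union of the sets $N(o)$ with $o$ adjacent to $x$ and $w$. The midpoint of $x$ and $w$ contributes $k$ vertices. Therefore
\begin{equation}\label{eq:sum}
\sum_{o\in I(x,w)}\sigma(o)=q+o(1)\qquad\text{and}\qquad\sum_{o\sim x}\sigma(o)^2=(q+o(1))k,
\end{equation}
where the second identity follows by summing the first over $w\in G_2(x)$.

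\begin{lem}\label{lem:gamma}
We have $\gamma\le q(4-q)/2$. Let $f$ take the value 1 on vertices and the value $2\sigma(o)/q$ on imaginary nodes $o$. If equality holds, then $\|(2I-A)f\|^2=o(k)$ for the adjacency matrix $A$ of every link.
\end{lem}
\begin{proof}
Fix an edge $xz$. Consider the paths $v,v',x,z,w',w$ in $G$ with
\[
d(v,w)=3,\qquad d(v,w')=d(v',w)=4 .
\]
Such a path is determined by $(v,w)$. There are $(k-1)^2$ choices for $v$, then $k-c_3$ for $w'$, and then $c_4-c_3$ for $w$. So there are $(\gamma+o(1))k^3$ such pairs. We claim that all but $o(k^3)$ of them lie in $N(o)\times N(p)$, for an edge $op$ of the link with $o\sim x$ and $p\sim z$ both heavy.

By Lemma \ref{lem:exceptions}(b), after discarding $\ell$ choices of $w$ for each $v$, there is a node $p$ adjacent to $z$ and $w$ with $d(p,v)=2$. It is imaginary, because $d(v,w')=4$. Each $w$ allows at most four such nodes $p$. After discarding $\ell$ choices of $v$ for each $w$ and $p$, the same lemma gives a node $o$ adjacent to $x$, $v$ and $p$.

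If $o$ is a vertex, then $o=v'$. For given $v$ there are then at most five choices of $p$, by Lemma \ref{lem:link}. For each of them there are at most $\ell$ choices of $w$, by Lemma \ref{lem:exceptions}(a) and $d(v',w)=4$. So far we have lost $O(k^2\ell)$ pairs. Finally, by Lemma \ref{lem:link} each $w$ allows $O(1)$ choices of $(o,p)$, and so does each $v$. Hence imaginary nodes that are not heavy account for $O(k^{5/2})$ pairs. This proves the claim, and with it
\[
\sum_{op\text{ an edge of the link}}\sigma(o)\sigma(p)\ge(\gamma-o(1))k .
\]

Together with \eqref{eq:sum}, this gives $f^Tf=(2+8/q+o(1))k$ and $f^TAf\ge(8+8\gamma/q^2-o(1))k$ on the link. By Lemma \ref{lem:link},
\[
0\le f^T(2I-A)f\le\frac{8k}{q^2}\Big(\frac{q(4-q)}2-\gamma+o(1)\Big).
\]
Both assertions follow, since the eigenvalues of $2I-A$ lie in $[0,4]$.
\end{proof}

Put $\Sigma(x,w)=\sum_{o\in I(x,w)}\sigma(o)^2$, and let $\overline\Sigma$ be its mean over all pairs of vertices at distance 2.

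\begin{lem}\label{lem:octagons}
If $\gamma=1$, then $\overline\Sigma\le(q-1)^2+o(1)$. If $q=\gamma=2$, then $\overline\Sigma\le8/5+o(1)$.
\end{lem}
\begin{proof}
For vertices $v,v'$ at distance 4, form a bipartite graph $B$ with sides $G_1(v)\cap G_3(v')$ and $G_3(v)\cap G_1(v')$, by joining vertices at distance 2. Its sides have size $c_4$, it is $(q+1)$-regular, and its edges correspond to the geodesics from $v$ to $v'$.

Consider labeled 8-cycles $x_0x_1\dots x_7$ in $G$. For $0\le i\le3$, call diagonal $i$ \emph{long} if $d(x_i,x_{i+4})=4$, and \emph{short} if this distance is 2. The cycles with diagonal 0 long correspond to the ordered pairs of disjoint edges in the graphs $B$. We divide all counts of cycles by the number of directed geodesics of length 4, which is $(1+o(1))nk^4$. Let $T$ be the resulting count of cycles with diagonal 0 long and diagonal 2 short.

We count in two ways the quadruples of vertices $(x,w,v,v')$ with $d(x,w)=2$, with $v,v'\in G_2(x)\cap G_2(w)$, and with $d(v,v')=4$. First choose the geodesic from $v$ through $x$ to $v'$. On average there are then $2q+T$ choices of $w$, where $2q$ comes from intersecting edges of $B$. Alternatively, first choose $x$ and $w$. By Lemma \ref{lem:exceptions}(a), only $O(k\ell)$ pairs inside a set $N(o)$ with $o\sim x,w$ are at distance 4. So there are at most $((q+1)^2-1-\Sigma(x,w)+o(1))k^2$ choices of $(v,v')$. Hence
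\begin{equation}\label{eq:T}
\overline\Sigma\le q^2-T+o(1).
\end{equation}

Let $Q$ be the mean, over all geodesics, of the number of 4-cycles of $B$ through the corresponding edge. The count of cycles with diagonals 0 and 3 long and diagonal 1 short is $q^2-Q$. Rotating the labels by one step, we find the same count for diagonals 0 and 1 long and diagonal 2 short. Reflecting, we find it also for diagonals 0 and 3 long and diagonal 2 short. The count with diagonals 0, 1 and 3 long is at most $\gamma^2$. Therefore
\[
T\ge q^2-Q\qquad\text{and}\qquad T\ge2(q^2-Q)-\gamma^2 .
\]

If $\gamma=1$, then $B$ is $K_{q+2,q+2}$ minus a perfect matching. So $Q=q^2-q$ and $T\ge2q-1$. If $q=\gamma=2$, then $B$ is obtained from $K_{5,5}$ by deleting the edges of $C_{10}$ or of $C_4\sqcup C_6$. It has 15 edges, and five or six 4-cycles. So $Q\le8/5$. In both cases \eqref{eq:T} gives the result.
\end{proof}

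\begin{lem}\label{lem:third}
Let $q\ge2$, and let $x,w$ be vertices at distance 2 with midpoint $z$.
\begin{enumerate}[label=(\alph*)]
\item Let $o\in I(x,w)$. All but at most $8\ell$ vertices $y\in N(o)$ have $q-1$ neighbors in $G$ that are each adjacent to a node $p\notin\{x,w\}$ with $p\sim z$ and $p\sim o$.
\item We have $|I(x,w)|\le3$. In case of equality, the component of $w$ in the link of $xz$ is $\mathcal F_7$, with center $w$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) All but at most $3\ell$ vertices $y\in N(o)$ have $d(y,x)=d(y,w)=2$ and $d(y,z)=3$. Such a vertex has $q+1$ neighbors $y'\in G_2(z)$, and $q-1$ of them are adjacent to neither $x$ nor $w$. We have $d(y',o)=d(z,o)=2$. So Lemma \ref{lem:exceptions}(b) supplies the node $p$, except for at most $\ell$ vertices $y'$. By Lemma \ref{lem:link}, each of these exceptions arises from at most five vertices $y$.

(b) Since $\sqrt k>8\ell$, part (a) shows that every $o\in I(x,w)$ has a neighbor $p\ne w$ in the link of $xz$. A component of the link cannot properly contain $K_{1,4}$, so $|I(x,w)|\le3$. It cannot properly contain $C_4$ either, so in case of equality the three nodes $p$ are distinct. Then the component contains $\mathcal F_7$, and hence equals it.
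\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:c4}]
Suppose that $\gamma\ge1$. By Lemma \ref{lem:gamma}, the pair $(q,\gamma)$ is $(1,1)$, $(2,1)$, $(3,1)$ or $(2,2)$. By \eqref{eq:sum} we have $\Sigma(x,w)\ge q^2/|I(x,w)|-o(1)$. In the case $(1,1)$ this gives $\overline\Sigma\ge1/4-o(1)$. In the case $(2,1)$ it gives $\overline\Sigma\ge4/3-o(1)$, by Lemma \ref{lem:third}(b). Both contradict Lemma \ref{lem:octagons}.

In the other two cases, Lemma \ref{lem:octagons} gives $\overline\Sigma\le\frac49q^2+o(1)$. Call $(x,w)$ \emph{special} if $\Sigma(x,w)\le0.45q^2$. There are $\Omega(nk^2)$ special pairs. Each has $|I(x,w)|=3$, and so yields a component $\mathcal F_7$ as in Lemma \ref{lem:third}(b).

\smallskip
\emph{The case $(3,1)$.} Let $(x,w)$ be special with midpoint $z$, and choose $o\in I(x,w)$ with $\sigma(o)\ge1/2$. Let $p$ be the leaf of $\mathcal F_7$ adjacent to $o$. Apart from $x$ and $w$, it is the only node adjacent to both $z$ and $o$. So by Lemma \ref{lem:third}(a), all but at most $8\ell$ vertices of $N(o)$ have at least two neighbors in $N(p)$. Call any node $p\sim o$ with this last property a \emph{partner} of $o$. Since $p$ is a leaf, $z$ is the only neighbor of $x$ in $N(p)$. Thus $x$ is one of the exceptions.

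For a given $o$, count the triples $(p,y,y')$ with $p\sim o$, $y\in N(o)$, $y'\in N(p)$ and $y\sim y'$. By Lemma \ref{lem:link} there are at most $5k|N(o)|$ of them, and each partner occurs in at least $|N(o)|$. So $o$ has at most $5k$ partners.

Only $O(n)$ nodes have $\sigma(o)\ge1/2$, because each of them lies in $\Omega(k^2)$ of the sets $I(x,w)$. Given $o$ and $p$, there are at most $8\ell$ choices of $x$. Then $z$ is determined, and there are at most five choices of $w$. So there are only $O(nk\ell)$ special pairs, a contradiction.

\smallskip
\emph{The case $(2,2)$.} Now equality holds in Lemma \ref{lem:gamma}, and $f=\sigma$ on imaginary nodes. Choose an edge $xz$ such that $(x,w)$ is special for $\Omega(k)$ neighbors $w$ of $z$. Its link has $\Omega(k)$ components $\mathcal F_7$ with these vertices as centers. On all but $o(k)$ of them, $(2I-A)f$ has norm $o(1)$. There $f$ is within $o(1)$ of a multiple of the Perron eigenvector, and $f(w)=1$. Hence there are $\Omega(k)$ nodes $p\sim z$ with $\sigma(p)=1/3+o(1)$.

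For such a node $p$, the set $N(p)\cap G_2(z)$ has size $\Omega(k)$. By Lemma \ref{lem:link}, each neighbor of $z$ in $G$ is adjacent to at most five of its elements. So for $\Omega(k)$ vertices $x'\sim z$, the node $p$ is adjacent to a vertex in the link of $x'z$. In that link we have $(Af)(p)\ge1$, whereas $2f(p)=2/3+o(1)$. The sum of $\|(2I-A)f\|^2$ over the $k$ links at $z$ is therefore $\Omega(k^2)$. This contradicts Lemma \ref{lem:gamma}.
\end{proof}

\subsection{Identification of the graph}

What remains is a recognition argument of a known type; compare \cite{Koolen}.

\begin{proof}[Proof of Theorem \ref{thm:six}]
Let $\widetilde G$ be the bipartite double of $G$, with vertices $(x,0)$ and $(x,1)$. It is connected. By Lemma \ref{lem:odd} and Proposition \ref{prop:c4}, it has $c_2=1$ and $c_3=c_4=q+1$. If $q\ge2$, then $\widetilde G$ is described by Theorem \ref{thm:RCS}.

Let $q=1$, and work in $\widetilde G$. Divide the vertices at distance 2 from a vertex $x$ into $k$ \emph{rows} of size $k-1$, according to their midpoint with $x$. Since $c_3=2$, the distance-2 relation is a perfect matching between any two rows. Let $w,w',w''$ lie in three different rows, with $d(w,w')=d(w,w'')=2$. Suppose that $d(w',w'')=4$. Let $z$ be the midpoint of $x$ and $w'$, and let $y$ be that of $w$ and $w''$. As $c_3=c_4$, we have $d(z,y)=2$. Then $x$, $w'$ and the midpoint of $z$ and $y$ are three distinct neighbors of $z$ at distance 2 from $w$. This is impossible, since $d(z,w)=3$.

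So the distance-2 graph on one side of $\widetilde G$ is locally $K_k\square K_{k-1}$. Its vertices at distance 2 have $c_3c_4=4$ common neighbors. By Theorem \ref{thm:Johnson} it is $J(2k-1,k-1)$, and the other side of $\widetilde G$ corresponds to its maximal cliques of size $k$. Thus $\widetilde G$ is the incidence graph of the $(k-1)$-subsets and $k$-subsets of a $(2k-1)$-set.

For either value of $q$, let $U$ and $W$ be the subsets or subspaces that correspond to $(x,0)$ and $(x,1)$, with $U$ the smaller one. Their distance is the length $g$ of a shortest odd cycle of $G$. By distance-regularity, every path of length 2 starting at $x$ extends to a closed walk of length $g$. Hence all vertices at distance 1 or 2 from $W$ are closer to $U$ than $W$ is. The statement for distance 1 shows that $U$ and $W$ are complementary. If $q\ge2$, then another complement of $U$ meets $W$ in a hyperplane, contrary to the statement for distance 2. So $q=1$, and $G$ arises from $\widetilde G$ by identifying complementary sets. That is, $G\cong O_k$.
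\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Suppose that there are infinitely many exceptions. By Lemma \ref{lem:admissible} they contain an admissible sequence, whose members have either $a_1=1$ or girth at least 6. This contradicts Theorem \ref{thm:triangles} or Theorem \ref{thm:six}.
\end{proof}

\section{Distance-regular graphs with three colors}\label{sec:colors}

To obtain Theorem \ref{thm:main} we still need to treat girths 4 and 5. The two lemmas below hold for every valency. The first uses the familiar winding number of a 3-coloring. For cubelike graphs, its conclusion is a theorem of Payan \cite{Payan}.

\begin{lem}\label{lem:four}
A 3-colorable distance-regular graph of girth 4 is bipartite.
\end{lem}
\begin{proof}
Take a coloring $\varphi:V(G)\to\Z_3$. For $x\sim y$, let $\omega(x,y)\in\{\pm1\}$ be congruent to $\varphi(y)-\varphi(x)$. The sum of $\omega$ around a 4-cycle is divisible by 6, so it is zero. Choose a real function $\psi$ on $V(G)$ that minimizes the sum of the squares of
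\[
\eta(x,y)=\omega(x,y)-\psi(y)+\psi(x)
\]
over all edges. Then $\eta$ is antisymmetric, it sums to zero around every 4-cycle, and $\sum_{y\sim x}\eta(x,y)=0$ for every $x$.

Let $x_0x_1x_2x_3$ be a uniformly random labeled 4-cycle. Put $\eta_i=\eta(x_i,x_{i+1})$, with indices modulo 4, and $S=\E\,\eta_0^2$. Every path of length 2 lies in exactly $c_2-1\ge1$ cycles of length 4. So, given $x_i$ and $x_{i+1}$, the vertex $x_{i+2}$ is uniform among the other $k-1$ neighbors of $x_{i+1}$. This gives $\E\,\eta_i\eta_{i+1}=S/(k-1)$. Therefore
\[
0=\E\,(\eta_0+\eta_2)(\eta_0+\eta_1+\eta_2+\eta_3)=\E\,(\eta_0+\eta_2)^2+\frac{4S}{k-1}.
\]
Hence $\eta=0$, and $\omega$ sums to zero around every cycle. As $\omega=\pm1$, every cycle has even length.
\end{proof}

\begin{lem}\label{lem:five}
A 3-colorable distance-regular graph of girth 5 has valency at most 6.
\end{lem}
\begin{proof}
In a 3-colored pentagon, exactly two of the five paths of length 2 have ends of the same color. Every path of length 2 lies in exactly $a_2\ge1$ pentagons. So a proportion $2/5$ of all paths of length 2 have ends of the same color. On the other hand, the neighbors of a vertex use at most two colors, so this proportion is at least $(k-2)/(2k-2)$. It follows that $k\le6$.
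\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The graphs in the four families are distance-regular and 3-chromatic. Conversely, a 3-chromatic distance-regular graph is non-bipartite and has $h(G)\le3$. Its girth is not 4, by Lemma \ref{lem:four}. Only finitely many such graphs have girth 5, by Lemma \ref{lem:five} and Theorem \ref{thm:BI}. Theorem \ref{thm:spectral} applies to all others. For $D\ge2$, the graphs $B_D(2)$ and ${}^2A_{2D-1}(2)$ contain the collinearity graph $\overline{L(K_6)}$ of the generalized quadrangle of order $(2,2)$, which has chromatic number 4. So only the four families remain.
\end{proof}

\end{document}
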